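\documentclass[10pt]{amsart}
\usepackage{amssymb, booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ml}{Martin-L\"{o}f}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GH}{\mathrm{GH}_1}

\begin{document}
\title{Partial betting strategies and generalized high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real is partial computably random if no partial computable martingale succeeds on it. Barmpalias, Downey and McInerney asked which Turing degrees contain such reals. We show that a degree $\mathbf{a}$ contains a partial computably random real which is not \ml\ random if and only if it is generalized high, that is, $\mathbf{a}'=(\mathbf{a}\vee\mathbf{0}')'$. This answers their question. The answer is the same for permutation randomness, and even when the gambler may first apply any computable measure-preserving homeomorphism to the real. We also characterize the generalized high degrees by a domination property, in analogy with Martin's theorem for the high degrees, and as the degrees of the Mises--Wald--Church stochastic reals of effective dimension less than $1$.
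\end{abstract}

\maketitle

\section{Introduction}

A gambler who bets on the successive bits of an infinite sequence needs time to work out each bet. If her method returns a bet in every conceivable situation, then there is a computable bound on her thinking time. A casino that knows a sufficiently fast growing function can wait for her, and then deal the bit that she did not bet on.

Suppose instead that her method only has to return a bet in the situations that actually arise. Her thinking time now depends on the bits that have been dealt, and the casino cannot tell whether she is slow or has stopped for good. How much computational power does the casino need in order to beat all gamblers of this second kind? In this paper we give an exact answer.

\subsection{Total strategies and high degrees}
A \emph{martingale} is a function $d$ from binary strings to nonnegative rationals such that
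\[
2d(\sigma)=d(\sigma0)+d(\sigma1).
\]
It \emph{succeeds} on a real $X\in 2^\omega$ if $\sup_n d(X\uh n)=\infty$. Following Schnorr \cite{Schnorr}, a real is \emph{computably random} if no computable martingale succeeds on it. This notion is weaker than \ml\ randomness, and Nies, Stephan and Terwijn \cite{NST} found the exact place in the Turing degrees where the two come apart:
\begin{equation}\label{eq:nst}
\parbox{10.5cm}{a degree $\mathbf{a}$ contains a computably random real which is not \ml\ random if and only if it is high, that is, $\mathbf{a}'\geq\mathbf{0}''$.}
\end{equation}
The link between the two sides is the theorem of Martin \cite{Martin} that a degree is high if and only if it computes a function which dominates all computable functions.

\subsection{Why partial strategies?}
Whether a strategy wins on $X$ depends only on the bets that it makes along $X$, so it is natural not to ask for more. The resulting notion, partial computable randomness, lies strictly between computable randomness and \ml\ randomness. It excludes some of the less plausible computably random reals. For instance, Merkle \cite{Merkle} showed that a partial computably random real cannot have initial segment complexity $O(\log n)$, although a computably random real can.

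Partiality also makes the order of play matter. Computable randomness is preserved by computable permutations of the bits, by an averaging argument of Buhrman et al.\ \cite{BMRSS}, but partial computable randomness is not \cite{BHKM}. Miller and Nies \cite{MN} introduced permutation randomness and injective randomness as steps toward Kolmogorov--Loveland randomness. Kastermans and Lempp \cite{KL} separated these two notions from \ml\ randomness, and Bienvenu, H\"olzl, Kr\"aling and Merkle \cite{BHKM} determined all implications between the non-adaptive notions. Recently Liu and Meng \cite{LM} separated Kolmogorov--Loveland randomness itself from \ml\ randomness.

Much less is known about the degrees in which such separations occur. Bienvenu, Delle Rose and Steifer \cite{BDS} obtained an analogue of \eqref{eq:nst} for total probabilistic strategies, with almost everywhere domination in place of highness. Barmpalias, Downey and McInerney \cite{BDM} studied the degrees that arise from total and partial integer-valued strategies. They remarked that among the c.e.\ degrees highness is still the right condition for partial computable randomness, and they asked which degrees in general contain partial computably random reals.

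\subsection{Randomness notions based on partial strategies}
We refer to \cite{DH, Nies} for background on computability and randomness. A \emph{partial martingale} $d$ has a domain which is closed under prefixes and contains $\sigma0$ exactly when it contains $\sigma1$, and it satisfies the fairness condition where it is defined. It is \emph{defined along} $X$ if its domain contains every prefix of $X$, and this is required for success on $X$. As usual, nothing is lost by restricting to positive rational values.

\begin{defi}[Randomness for partial strategies]
A real $X$ is partial computably random if no partial computable martingale succeeds on it. It is permutation random if $X\circ\pi$ is partial computably random for every computable permutation $\pi$ of $\omega$. It is homeomorphism random if $H(X)$ is partial computably random for every computable homeomorphism $H$ of $2^\omega$ which preserves the uniform measure $\mu$.
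\end{defi}

\noindent
Each of these notions implies the previous one, and \ml\ randomness implies all three. The last notion covers, for example, the total adaptive scanning rules which read every bit of every real.

A real $X$ is \emph{Mises--Wald--Church stochastic} if the following holds for every partial computable $f:2^{<\omega}\to\{0,1\}$ which is defined along $X$: the bits $X(j)$ with $f(X\uh j)=1$, if there are infinitely many, have limiting frequency $1/2$. Partial computably random reals have this property (see \cite[Section 7.4]{DH}).

We write $K$ for prefix-free complexity. The \emph{effective dimension} of $X$ is $\liminf_m K(X\uh m)/m$. By the Levin--Schnorr theorem, $X$ is \ml\ random if and only if $m-K(X\uh m)$ is bounded above.

\subsection{Our results, in context}
A degree $\mathbf{a}$ is \emph{generalized high}, or $\GH$, if $\mathbf{a}'=(\mathbf{a}\vee\mathbf{0}')'$. These degrees have long been studied for their structural properties. For example, each of them is the join of two minimal degrees \cite{EL}, and the degrees below it are complemented \cite{GMS}. Every generalized high degree is high. The converse holds below $\mathbf{0}'$ but fails in general. Our main result answers the question of \cite{BDM}.

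\begin{thm}[Degrees of partial computably random reals]\label{th:main}
A Turing degree contains a partial computably random real which is not \ml\ random if and only if it is generalized high. Hence a degree contains a partial computably random real if and only if it is generalized high or contains a \ml\ random real.
\end{thm}

As with \eqref{eq:nst}, there is a domination property behind this theorem. Here the function has to outgrow the bounds that can be computed from its own past.

\begin{defi}[Self-dominant functions]
A function $g:\omega\to\omega$ is self-dominant if, for every partial computable $\psi:\omega^{<\omega}\to\omega$ which is defined on all initial segments of $g$, we have $\psi(g\uh n)<g(n)$ for almost all $n$.
\end{defi}

\begin{thm}[Domination]\label{th:dom}
A Turing degree is generalized high if and only if it contains a self-dominant function.
\end{thm}

The existence half of Theorem \ref{th:main} holds in a much stronger form. Its proof, in Section \ref{se:constr}, is the main construction of the paper.

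\begin{thm}[Random reals in generalized high degrees]\label{th:constr}
Every generalized high degree contains a homeomorphism random real of effective dimension $0$. Consequently Theorem \ref{th:main} also holds for permutation randomness and for homeomorphism randomness.
\end{thm}

\noindent
So the partial computably random reals and the permutation random reals, although they form different classes, occupy the same degrees (see Table \ref{ta:deg}). It is essential that the maps $H$ are invertible. By a theorem of Petrovi\'c \cite{Petrovic}, a real is \ml\ random if all of its images under total computable measure-preserving maps are computably random.

\begin{table}
\begin{tabular}{lll}
\toprule
Randomness notion & Differs from \ml\ randomness in & Source\\
\midrule
Schnorr, computable & the high degrees & \cite{NST}\\
Partial computable & the generalized high degrees & Theorem \ref{th:main}\\
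Permutation, homeomorphism & the generalized high degrees & Theorem \ref{th:constr}\\
\bottomrule
\end{tabular}
\medskip
\caption{The degrees that separate randomness notions.}
\label{ta:deg}
\end{table}

The other half of Theorem \ref{th:main} extends to selection rules.

\begin{thm}[Stochasticity and dimension]\label{th:stoch}
A Turing degree contains a Mises--Wald--Church stochastic real of effective dimension less than $1$ if and only if it is generalized high.
\end{thm}

These characterizations show where total and partial strategies lead to the same degrees, and where they do not.

\begin{coro}[Total versus partial strategies]\label{co:cons}
\leavevmode
\begin{itemize}
\item[(a)] A degree which is comparable with $\mathbf{0}'$ contains a computably random real if and only if it contains a permutation random real.
\item[(b)] No partial computably random real has minimal degree.
\item[(c)] There are two degrees with jump $\mathbf{0}''$, of which one contains a permutation random real and the other computes no partial computably random real.
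\end{itemize}
\end{coro}

\noindent
In contrast with (b), there are computably random reals of minimal degree, by \eqref{eq:nst} and \cite{Cooper}. We end the paper with two short observations on the limits of these results. Theorem \ref{th:constr} fails for injective randomness, and some high degrees do not even compute a real which is random for partial integer-valued strategies.

We leave open which degrees separate injective randomness, or Kolmogorov--Loveland randomness, from \ml\ randomness. By Theorem \ref{th:main} they are all generalized high.

\section{Partial strategies and domination}\label{se:dom}

In this section we show that a real which is compressible, but resists all partial strategies, has generalized high degree.

We first fix some notation. We write $[\sigma]$ for the set of reals extending $\sigma$, and $\sigma\prec\tau$ if $\sigma$ is a proper prefix of $\tau$. A \emph{step function} is a function from $2^\omega$ to the nonnegative rationals which depends on finitely many bits. Step functions and clopen sets are treated as finite objects. The average of a step function $\varphi$ over $[\rho]$ is denoted by $\E(\varphi\mid\rho)$. As a function of $\rho$, it is a martingale.

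\subsection{Self-dominant functions are generalized high}
\begin{lem}\label{le:sdgh}
If $g$ is self-dominant then $(g\oplus\emptyset')'\equiv_T g'$.
\end{lem}
\begin{proof}
We have $x\in(g\oplus\emptyset')'$ if and only if some initial segment $\alpha$ of $g$, together with $\emptyset'$, suffices for the $x$th oracle machine to halt on input $x$. This relation between $x$ and $\alpha$ is $\Sigma^0_2$. So there is a computable relation $R$ such that
\[
x\in(g\oplus\emptyset')'\iff(\exists\alpha\prec g)\,\exists u\,\forall v\ R(x,\alpha,u,v).
\]
Let $\psi_x(\beta)$ be the least $t$ such that for all $\alpha\preceq\beta$ and all $u\leq|\beta|$ there is $v\leq t$ with $\neg R(x,\alpha,u,v)$. The function $\psi_x$ is partial computable.

If $x\notin(g\oplus\emptyset')'$ then $\psi_x$ is defined on all initial segments of $g$, so $\psi_x(g\uh n)<g(n)$ for almost all $n$. If $x\in(g\oplus\emptyset')'$ then $\psi_x(g\uh n)$ is undefined for almost all $n$. The statement ``$\psi_x(g\uh n)$ is defined and less than $g(n)$'' involves only a bounded search, so it is decidable from $g$, uniformly in $x$ and $n$. By the limit lemma, $(g\oplus\emptyset')'\leq_T g'$. The other reduction always holds.
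\end{proof}

\subsection{The time that it takes to compress a real}
The argument of \cite{NST} considers the stages at which a real enters the levels of a \ml\ test. We adapt it by starting a new test each time that the real is seen to fail the previous one. A gambler who reads the real then knows all earlier entry times when she has to guess the next.

\begin{lem}\label{le:key}
Let $v(\sigma,\tau)$ be a computable function with values in $\omega$. Suppose that for every $\sigma\prec X$ there is $\tau$ with $\sigma\prec\tau\prec X$ and
\begin{equation}\label{eq:compress}
K(\tau)\leq|\tau|-2|\sigma|-v(\sigma,\tau).
\end{equation}
Then at least one of the following holds.
\begin{itemize}
\item[(i)] The degree of $X$ contains a self-dominant function.
\item[(ii)] There is a positive partial computable martingale $d$, defined along $X$, such that for infinitely many $\sigma$ there is $\tau$ with $\sigma\prec\tau\prec X$ and $d(\tau)\geq2^{v(\sigma,\tau)}$.
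\end{itemize}
\end{lem}
\begin{proof}
Let $V_\sigma$ be the set of all $\tau\succ\sigma$ which satisfy \eqref{eq:compress}. These sets are uniformly c.e. Let $V_\sigma[t]$ consist of the members of length at most $t$ which are enumerated by stage $t$.

The \emph{checkpoints} of a real $Z$ are defined as follows. Let $\sigma_0$ be the empty string, and let $\sigma_{n+1}=Z\uh t$ for the least $t$, if there is one, such that $V_{\sigma_n}[t]$ contains a prefix of $Z$. Then $\sigma_n\prec\sigma_{n+1}$, so $|\sigma_n|\geq n$. The checkpoints of length at most $t$ depend only on $Z\uh t$, and can be computed from it. We may therefore speak of the checkpoints of a string.

By hypothesis $X$ has infinitely many checkpoints $\sigma_n$. Let $g(n)$ be the code of $\sigma_{n+1}$, in a coding where the code of a string is at least its length. Then $g\equiv_T X$. Suppose that (i) fails. Then there is a partial computable $\psi$, defined on all initial segments of $g$, with $\psi(g\uh n)\geq g(n)$ for infinitely many $n$.

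For a string $\sigma$ and a number $u$, let
\[
\varphi_{\sigma,u}=\sum_{\tau\in V_\sigma[u]}2^{|\sigma|+v(\sigma,\tau)}\,\mathbf{1}_{[\tau]}.
\]
By \eqref{eq:compress} we have $\E(\varphi_{\sigma,u}\mid\sigma)\leq\sum_\tau2^{-K(\tau)}\leq1$. Hence
\[
N_{\sigma,u}(\rho)=\E(\varphi_{\sigma,u}\mid\rho)+1-\E(\varphi_{\sigma,u}\mid\sigma)
\]
is a martingale on the extensions $\rho$ of $\sigma$. It has value $1$ at $\sigma$, and value at least $2^{|\sigma|+v(\sigma,\tau)}$ at each $\tau\in V_\sigma[u]$.

Given a string $\rho$, let $\nu_0,\dots,\nu_{r-1}$ be those of its checkpoints which are proper prefixes of $\rho$. For $n<r$ let $u_n$ be the value of $\psi$ on the sequence of the codes of $\nu_1,\dots,\nu_n$. If all of these values are defined, put
\[
d(\rho)=\sum_{n<r}2^{-n}N_{\nu_n,u_n}(\rho)+\sum_{n\geq r}2^{-n}.
\]
The strings $\rho0$ and $\rho1$ give the same list of checkpoints. It is the list for $\rho$, with $\rho$ appended if $\rho$ is itself a checkpoint, and in that case the new martingale has value $1$ at $\rho$. So $d$ is a positive partial computable martingale. Along $X$ we have $\nu_n=\sigma_n$ and $u_n=\psi(g\uh n)$, so $d$ is defined along $X$.

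For infinitely many $n$ we have $u_n\geq g(n)\geq|\sigma_{n+1}|$. For such $n$ the set $V_{\sigma_n}[u_n]$ contains a prefix $\tau$ of $X$, and
\[
d(\tau)\geq2^{-n}\,2^{|\sigma_n|+v(\sigma_n,\tau)}\geq2^{v(\sigma_n,\tau)}.
\]
Thus (ii) holds.
\end{proof}

\begin{lem}\label{le:pcrsd}
If $X$ is partial computably random and not \ml\ random, then its degree contains a self-dominant function.
\end{lem}
\begin{proof}
Since $m-K(X\uh m)$ is unbounded, Lemma \ref{le:key} applies with $v(\sigma,\tau)=|\sigma|$. A martingale as in (ii) would succeed on $X$, so (i) holds.
\end{proof}

The next proof uses the familiar fact that exponential growth of capital yields a biased subsequence, which goes back to \cite{Schnorr, AMWZ}.

\begin{lem}\label{le:stochsd}
If $X$ is Mises--Wald--Church stochastic and has effective dimension less than $1$, then its degree contains a self-dominant function.
\end{lem}
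\begin{proof}
Fix a rational $\delta>0$ such that $K(X\uh m)\leq(1-2\delta)m$ for infinitely many $m$. Then Lemma \ref{le:key} applies with $v(\sigma,\tau)=\lfloor\delta|\tau|\rfloor$. Suppose that (ii) holds, so that $d(X\uh m)\geq2^{\delta m-1}$ for infinitely many $m$.

Put $x_j=2X(j)-1$ and write $d(X\uh(j+1))=d(X\uh j)(1+a_jx_j)$. Here $a_j$ is a rational in $[-1,1]$, obtained from $X\uh j$ by a partial computable function. Since $\ln(1+y)\leq y$ and $\ln2>1/2$, we have $\sum_{j<m}a_jx_j\geq\delta m/2$ for infinitely many $m$. Fix an integer $k>4/\delta$ and let $b_j=\lfloor ka_j\rfloor/k$. Then $\sum_{j<m}b_jx_j\geq\delta m/4$ for infinitely many $m$. The $b_j$ take at most $2k+1$ values, all in $[-1,1]$. So there is a value $b$ such that
\[
\Big|\sum_{j<m,\ b_j=b}x_j\Big|\geq\frac{\delta m}{4(2k+1)}\qquad\text{for infinitely many }m.
\]
The rule which selects $X(j)$ when $b_j=b$ is partial computable and defined along $X$. It selects an infinite subsequence whose frequency does not tend to $1/2$. This is a contradiction, so (i) holds.
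\end{proof}

\section{Random reals in generalized high degrees}\label{se:constr}

Fix a set $A$ with $(A\oplus\emptyset')'\leq_T A'$. We construct a homeomorphism random real $X\equiv_T A$ of effective dimension $0$.

\subsection{The strategy}
We build $X$ by finite extensions, keeping a weighted sum of the expected capitals of finitely many gamblers below $1$. There are three difficulties.

First, we have to decide how long to wait for a bet. If a gambler's computation on a proposed extension of $X$ never halts, we should move to that extension, which defeats her. The statement that this ever happens is $\Sigma^0_1$ in $A\oplus\emptyset'$. So $A$ can guess its truth value in the limit, and by the recursion theorem the construction can use this guess. We wait until the computation halts or the guess tells us to stop. This way of using $\GH$ goes back to Jockusch \cite{Jockusch}.

Second, a gambler who plays in a different order may bet on bits that we have already fixed, after she has read bits that we have not. Before fixing a string we therefore inspect her bets on all of its longer extensions that we might use later. Either all these bets are defined and we can average over them, or we move to an extension where one of them is not. A dichotomy of this kind is used in \cite{KL, BHKM}.

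Third, $X$ must compute $A$. Coding by a choice among strings of low capital is standard (see \cite{MM, NST}), but here the decoder does not know when we stopped waiting. Our solution is to make the list of proposed extensions independent of $A$. Each proposal, called an \emph{offer}, has one codeword for every possible message. The oracle only decides which offer to accept and which message to send. We keep $X$ away from the codewords of all earlier offers, so the decoder can take the first codeword that fits. Since the codewords are few and long, $X$ will also be highly compressible.

\subsection{Frames and accounts}
A \emph{frame} is a family of clopen sets $C_w$, indexed either by all binary strings or by those up to some length, such that $\mu(C_w)=2^{-|w|}$ and $C_w$ is the disjoint union of $C_{w0}$ and $C_{w1}$ whenever these are defined. \emph{Level} $p$ consists of the sets $C_w$ with $|w|=p$. We say that
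\begin{itemize}
\item level $p$ \emph{resolves} length $\ell$ if each set of level $p$ is contained in some $[\rho]$ with $|\rho|=\ell$;
\item length $m$ \emph{determines} level $p$ if each $[\rho]$ with $|\rho|=m$ is contained in a set of level $p$.
\end{itemize}
Once level $p$ is given, both properties are decidable, and all large lengths determine it. If level $p$ resolves $\ell$ then $p\geq\ell$, and all higher levels resolve all lengths up to $\ell$.

Fix an effective list $(C^e,d_e)_{e\in\omega}$ of all pairs in which $C^e$ is a frame whose levels are produced one after another by a program, and $d_e$ is a positive partial computable martingale. (A level is only admitted after the conditions on a frame have been checked.) Call $e$ \emph{proper} if all levels of $C^e$ are defined and every length is resolved by some level. This is a $\Pi^0_2$ property.

If $H$ is a computable measure-preserving homeomorphism then, by compactness, the sets $H^{-1}([w])$ form a computable frame in which every length is resolved. For proper $e$ let $H_e(X)$ be the real whose prefixes are the strings $w$ with $X\in C^e_w$. It suffices to meet the following requirements.
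\begin{description}
\item[$\mathcal{R}_e$] If $e$ is proper and $d_e$ is defined along $H_e(X)$, then $d_e$ is bounded on the prefixes of $H_e(X)$.
\end{description}

An \emph{account} for $e$ is a pair $(c,D)$, where $c$ is a positive rational and $D$ is a positive martingale on the strings of length at most $p$, for some $p$ such that level $p$ of $C^e$ is defined. We call $p$ the \emph{depth} of the account and of $D$, and we put
\[
\widehat D=\sum_{|w|=p}D(w)\,\mathbf{1}_{C^e_w}.
\]
The martingale $D$ records the bets of $d_e$ that we have taken into account. The constant $c$ is a reserve, which will keep $X$ inside the region where we have inspected these bets. We need two simple facts.

\begin{lem}\label{le:avg}
Let $(c,D)$ and $(c,D')$ be accounts for $e$ such that $D'$ extends $D$. If the depth of $D$ resolves $\ell$, then $\E(\widehat{D'}\mid\rho)=\E(\widehat D\mid\rho)$ for all $\rho$ with $|\rho|\leq\ell$.
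\end{lem}
\begin{proof}
Let $p$ be the depth of $D$. The set $[\rho]$ is a disjoint union of sets $C^e_w$ with $|w|=p$. By the fairness condition, the average of $\widehat{D'}$ over such a set is $D(w)$.
\end{proof}

\begin{lem}\label{le:ville}
Let $\varphi$ be a step function with $\E(\varphi\mid\rho)\leq1-\eta$, and let $\ell\geq|\rho|$. Then at least $\eta\,2^{\ell-|\rho|}$ extensions $\tau$ of $\rho$ of length $\ell$ satisfy $\E(\varphi\mid\nu)<1$ for all $\nu$ with $\rho\preceq\nu\preceq\tau$.
\end{lem}
\begin{proof}
The minimal $\nu\succeq\rho$ with $\E(\varphi\mid\nu)\geq1$ cover a part of $[\rho]$ of relative measure at most $\E(\varphi\mid\rho)$.
\end{proof}

\subsection{Positions and offers}\label{subse:offers}
Nothing in this subsection depends on $A$. A \emph{position of rank $n$} consists of
\begin{itemize}
\item a string $\sigma$, the \emph{base};
\item a step function $\gamma$, the \emph{penalty};
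\item a set $I\subseteq\{0,\dots,n-1\}$ of \emph{active} indices;
\item for each $e\in I$, an account $(c_e,D_e)$ for $e$ whose depth $p_e$ resolves $|\sigma|$.
\end{itemize}
We require that its \emph{cost} $\Phi=\gamma+\sum_{e\in I}(c_e+\widehat{D_e})$ satisfies
\begin{equation}\label{eq:inv}
\E(\Phi\mid\sigma)<1.
\end{equation}
Fix such a position. Let $\varepsilon$ be the least of the numbers $1-\E(\Phi\mid\sigma)$ and $c_e$, for $e\in I$. The members of $I\cup\{n\}$ are called \emph{phases}, and for $e\in I$ we write $e^+$ for the next larger phase.

\subsubsection{The calculation of the lengths}
We define numbers $m_e$ and $\ell_e$ for all phases, and $q_e$ for $e\in I$, by downward recursion on $e$. Let $m_n=|\sigma|$. For $e\in I$, let $q_e\geq p_e$ be the least level of $C^e$ which resolves $\ell_{e^+}$, and let $m_e\geq\ell_{e^+}$ be the least length which determines level $q_e$ of $C^e$. For every phase $e$, let $\ell_e$ be the least multiple of $n+1$ such that
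\begin{equation}\label{eq:length}
2^{m_e+n+2}\cdot2^{-\ell_e/(n+1)}\leq\frac{\varepsilon\,2^{-|\sigma|}}{2(n+1)}.
\end{equation}
Then $\ell_e>m_e\geq|\sigma|$, and smaller phases have larger lengths. In particular,
\begin{equation}\label{eq:deep}
\text{if $j<e$ are phases, then level $q_j$ of $C^j$ resolves $\ell_e$.}
\end{equation}
The position is \emph{ready} if this calculation terminates. This is the case if all active indices are proper.

\subsubsection{The offers of a ready position}
A \emph{message} is a pair $(b,F)$ with $b\in\{0,1\}$ and $F\subseteq\{0,\dots,n\}$. There are $2^{n+2}$ messages. We go through the phases in increasing order. At the start of phase $e$ we have a step function $\gamma_e$, which is $\gamma$ in the first phase. We also have an extension $D'_j$ of $D_j$ of depth $q_j$ for every $j\in I$ with $j<e$. Put
\[
\Psi_e=\gamma_e+\sum_{j\in I,\ j<e}(c_j+\widehat{D'_j}).
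\]
If $e\in I$, a \emph{target} of phase $e$ is a string $\rho\succeq\sigma$ of length $m_e$ such that
\begin{equation}\label{eq:target}
\E(\Psi_e\mid\nu)<1-c_e\qquad\text{for all $\nu$ with }\sigma\preceq\nu\preceq\rho.
\end{equation}
For such $\rho$ let $w_\rho$ be the string of length $q_e$ with $[\rho]\subseteq C^e_{w_\rho}$. The only target of phase $n$ is $\sigma$.

In phase $e$ we do the following for each target $\rho$, in lexicographic order.
\begin{enumerate}
\item Take the first $2^{n+2}$ strings $\tau\succeq\rho$ of length $\ell_e$ such that
\begin{equation}\label{eq:code}
\E(\Psi_e\mid\nu)<1\qquad\text{for all $\nu$ with }\sigma\preceq\nu\preceq\tau,
\end{equation}
and label them with the $2^{n+2}$ messages in a fixed order. These strings are \emph{codewords}, and together they form an \emph{offer}.
\item If $e\in I$, wait for $d_e(w_\rho)$ to halt. This computation is the \emph{query} of the offer.
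\end{enumerate}
The single offer of phase $n$ has no query, and the procedure stops with it.

Suppose that $e\in I$ and all queries of phase $e$ halt. We extend $D_e$ to $D'_e$ by recursion on $w$. For $p_e\leq|w|<q_e$ and $i\in\{0,1\}$, let
\begin{equation}\label{eq:update}
D'_e(wi)=
\begin{cases}
D'_e(w)\,\dfrac{d_e(wi)}{d_e(w)}&\text{if $D'_e(w)<1$ and $w\prec w_\rho$ for some target $\rho$,}\\[1.5ex]
D'_e(w)&\text{otherwise.}
\end{cases}
\end{equation}
The values of $d_e$ used here are defined, because the queries halted. We obtain $\gamma_{e^+}$ by adding to $\gamma_e$ the indicator function of the union of the sets $[\tau]$, over all codewords $\tau$ of phase $e$. Then we go on to phase $e^+$.

\begin{lem}\label{le:offers}
There are always enough strings for step (1). Moreover, summing over the codewords of all offers,
\begin{equation}\label{eq:weight}
\sum_\tau2^{-|\tau|/(n+1)}\leq\varepsilon\,2^{-|\sigma|-1}.
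\end{equation}
\end{lem}
\begin{proof}
There are at most $n+1$ phases, and phase $e$ has at most $2^{m_e+n+2}$ codewords. So \eqref{eq:weight} follows from \eqref{eq:length}. In particular, $\E(\gamma_e-\gamma\mid\sigma)\leq\varepsilon/2$ in every phase $e$ that is reached. If phase $n$ is reached, then Lemma \ref{le:avg} gives
\[
\E(\Psi_n\mid\sigma)\leq\E(\Phi\mid\sigma)+\varepsilon/2\leq1-\varepsilon/2.
\]
Together with \eqref{eq:target}, this shows that $\E(\Psi_e\mid\rho)\leq1-\varepsilon/2$ for every target $\rho$ of every phase $e$. By Lemma \ref{le:ville}, at least $(\varepsilon/2)\,2^{\ell_e-m_e}$ extensions of $\rho$ of length $\ell_e$ satisfy \eqref{eq:code}. By \eqref{eq:length} this number is at least $2^{n+2}$.
\end{proof}

Thus a ready position has a finite list of offers, which can be enumerated effectively from the position. The last offer on the list either belongs to phase $n$ or has a query which never halts. The offer which is \emph{current at step $s$} is the first one which has no query or whose query does not halt within $s$ steps. It can be computed from $s$ and the position, and for all large $s$ it is the last offer.

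\subsubsection{The successor of a position}
Let $\tau$ be a codeword of an offer of phase $e$, labelled with the message $(b,F)$. The corresponding \emph{successor} has rank $n+1$, base $\tau$, penalty $\gamma_e$ and set of active indices $F$. Its accounts are as follows.
\begin{itemize}
\item If $j\in F$, $j<e$ and $F\cap[0,j]=I\cap[0,j]$, then $j$ \emph{keeps its account}, in the extended form $(c_j,D'_j)$.
\item Every other $j\in F$ gets a new account $(c,D)$, where
\[
c=\frac{1-\E(\Psi_e\mid\tau)}{4(n+1)}
\]
and $D$ is constant with value $c$. Its depth is the least level of $C^j$ which resolves $|\tau|$.
\end{itemize}
By \eqref{eq:code} we have $c>0$. By \eqref{eq:deep} the depths of the kept accounts resolve $|\tau|$. The cost of the successor is at most $\Psi_e+2(n+1)c$, whose average over $[\tau]$ is less than $1$. So the successor, if it is defined, is a position. It is a partial computable function of the old position, the offer and the message. If all members of $F$ are proper, then it is defined and ready.

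\subsection{Construction}
The construction has a parameter $a$, which we fix below. Let $W_a$ be the $a$th set which is c.e.\ in $A\oplus\emptyset'$. Since $(A\oplus\emptyset')'\leq_T A'$, the limit lemma gives a total $A$-computable function $\Gamma$ with values in $\{0,1\}$ such that $\lim_s\Gamma(a,e,s)=W_a(e)$ for all $a$ and $e$. Put
\[
G_s=\{e\mid\Gamma(a,e,s)=0\}.
\]
Let $P_0$ be the position of rank $0$ with empty base and penalty $0$. It is ready.

\medskip\noindent
\textit{Round $n$.} We are given a ready position $P_n$ of rank $n$. For $s=n,n+1,\dots$ in turn, perform the following step. Consider the offer of $P_n$ which is current at step $s$. Let $e$ be its phase, and take its codeword with the message $(A(n),G_s\cap[0,n])$. Check whether both of the following hold:
\begin{itemize}
\item[(A)] $e=n$ or $e\notin G_s$;
\item[(B)] the computation of the corresponding successor, and the calculation of its lengths, terminate within $s$ steps.
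\end{itemize}
If so, we \emph{accept} the offer, let $P_{n+1}$ be this successor, and go to round $n+1$.

\medskip
This process is computable in $A$, uniformly in $a$, although for some $a$ a round may never end. Say that $e$ is \emph{blocked} if, at some step which is performed in some round $n>e$, the current offer belongs to phase $e$ and its query never halts. Let $B_a$ be the set of all $e$ which are blocked or not proper. Then $B_a$ is c.e.\ in $A\oplus\emptyset'$, uniformly in $a$. By the recursion theorem we may fix $a$ with $W_a=B_a$. We write $B$ for this set. For every $e$ we now have
\begin{equation}\label{eq:guess}
G_s\cap[0,e]=[0,e]\setminus B\qquad\text{for all large }s.
\end{equation}

\subsection{Verification}
\begin{lem}\label{le:ends}
Every round ends.
\end{lem}
\begin{proof}
Suppose that round $n$ is reached and never ends. For all large $s$ the current offer is the last offer of $P_n$, and by \eqref{eq:guess} the message is $(A(n),[0,n]\setminus B)$. All members of $[0,n]\setminus B$ are proper, so (B) holds for all large $s$. Let $e$ be the phase of the last offer. If $e\neq n$ then its query never halts. So $e$ is blocked, and $e\notin G_s$ for all large $s$. In either case (A) holds for all large $s$, which is a contradiction.
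\end{proof}

Let $\sigma_n$ be the base of $P_n$. Then $\sigma_n\prec\sigma_{n+1}$, and $X=\bigcup_n\sigma_n$ is a real which is computable from $A$. We use a superscript $n$ for the objects that belong to $P_n$, and we write $h_n$ for the phase of the offer which is accepted in round $n$. Note that penalties never decrease:
\begin{equation}\label{eq:penalty}
\gamma^n\leq\gamma^n_e\leq\gamma^n_{h_n}=\gamma^{n+1}\qquad\text{for all phases $e\leq h_n$ of $P_n$.}
\end{equation}

\begin{lem}\label{le:met}
Every requirement $\mathcal{R}_e$ is met.
\end{lem}
\begin{proof}
Suppose that $e$ is proper and $d_e$ is defined along $Y=H_e(X)$.

First we show that $e$ is not blocked. Otherwise, in some round, an offer of phase $e$ with a target $\rho$ becomes current and $d_e(w_\rho)$ is undefined. This offer stays current, so by Lemma \ref{le:ends} it is accepted. Then $\rho\prec X$ and $w_\rho\prec Y$, contrary to our assumption.

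So $e$ belongs to $J=[0,e]\setminus B$. By \eqref{eq:guess} there is $n_0>e$ such that $G_s\cap[0,e]=J$ for all $s\geq n_0-1$. Round $n$ only has steps $s\geq n$, so $I^n\cap[0,e]=J$ for all $n\geq n_0$. For such $n$ we have $h_n>e$. Indeed, a phase $h\leq e$ of $P_n$ belongs to $J$, and hence fails (A) at every step of round $n$. It follows that every $j\in J$ keeps its account in every round $n\geq n_0$. In particular $c_j$ no longer changes, and the martingale in the account of $j$ is only ever extended.

Next we claim that
\begin{equation}\label{eq:istarget}
\text{for all $n\geq n_0$, the string $X\uh m^n_e$ is a target of phase $e$ of $P_n$.}
\end{equation}
Let $\sigma_n\preceq\nu\preceq X\uh m^n_e$, and choose $r\geq n$ with $\sigma_r\preceq\nu\preceq\sigma_{r+1}$. Since $\sigma_{r+1}$ is a codeword, \eqref{eq:code} gives $\E(\Psi^r_{h_r}\mid\nu)<1$. We compare $\Psi^r_{h_r}$ with $\Psi^n_e$ term by term.
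\begin{itemize}
\item By \eqref{eq:penalty} we have $\gamma^r_{h_r}\geq\gamma^n_e$.
\item Let $j\in J$ and $j<e$. The martingale of $j$ in $\Psi^r_{h_r}$ extends the martingale of $j$ in $\Psi^n_e$. By \eqref{eq:deep} the depth of the latter resolves $\ell^n_e$, and $\ell^n_e>|\nu|$. By Lemma \ref{le:avg}, the terms for $j$ have the same average over $[\nu]$.
\item Since $e<h_r$, the sum $\Psi^r_{h_r}$ also contains the constant $c_e$. Its remaining terms are nonnegative.
\end{itemize}
Therefore $\E(\Psi^n_e\mid\nu)+c_e\leq\E(\Psi^r_{h_r}\mid\nu)<1$. This is \eqref{eq:target}, and the claim follows.

The depth of $D^n_e$ resolves $|\sigma_n|$, so it tends to infinity. Hence $D=\bigcup_{n\geq n_0}D^n_e$ is a total martingale. Let $p$ be the depth of $D^{n_0}_e$, and consider any $w\prec Y$ with $|w|\geq p$.

Suppose that $D(w)\geq1$. By \eqref{eq:update}, $D$ is constant on the extensions of $w$. For large $n$ we have $[\sigma_n]\subseteq C^e_w$, and the depth of $D^n_e$ is at least $|w|$. Then the cost of $P_n$ is at least $1$ throughout $[\sigma_n]$, contradicting \eqref{eq:inv}. So $D(w)<1$.

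The values $D(w0)$ and $D(w1)$ are defined in some round $n\geq n_0$, with $p^n_e\leq|w|<q^n_e$. By \eqref{eq:istarget} the string $\rho=X\uh m^n_e$ is a target in that round, and $w\prec Y\uh q^n_e=w_\rho$. So the first case of \eqref{eq:update} applies to $w$. As this holds for every such $w$, we obtain
\[
d_e(Y\uh k)=\frac{d_e(Y\uh p)}{D(Y\uh p)}\,D(Y\uh k)<\frac{d_e(Y\uh p)}{D(Y\uh p)}\qquad\text{for all }k\geq p.
\]
Thus $d_e$ is bounded on the prefixes of $Y$.
\end{proof}

\begin{lem}\label{le:decode}
$A\leq_T X$.
\end{lem}
\begin{proof}
Given $P_n$, enumerate its offers until one of them has a codeword which is a prefix of $X$. We claim that this is the offer accepted in round $n$.

The accepted offer has the codeword $\sigma_{n+1}\prec X$. An earlier offer of the same phase has a different target of the same length, so none of its codewords is a prefix of $X$. If $\tau$ is a codeword of an earlier phase, then $\gamma^{n+1}\geq1$ on $[\tau]$, and by \eqref{eq:penalty} the same is true of all later penalties. If $\tau\prec X$, then \eqref{eq:inv} would fail for every $P_r$ with $r>n$ and $\tau\preceq\sigma_r$. This proves the claim.

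The codewords of an offer are distinct strings of the same length. So $X$ identifies the message of round $n$, which gives $A(n)$ and allows us to compute $P_{n+1}$. The lemma follows by recursion on $n$.
\end{proof}

\begin{lem}\label{le:dim}
The effective dimension of $X$ is $0$.
\end{lem}
\begin{proof}
A \emph{history} of length $n$ is a sequence of $n$ choices of an offer and a message, starting from $P_0$ and passing each time to the corresponding successor, such that all the positions reached are defined and ready. The histories form a c.e.\ set, because Section \ref{subse:offers} does not use $A$. For $n\geq1$ let $S_n$ be the sum of $2^{-|\sigma|/n}$ over all histories of length $n$, where $\sigma$ is the base of the last position. Note that $n$ divides $|\sigma|$.

By \eqref{eq:weight} we have $S_1\leq1/2$. Since $\varepsilon\,2^{-|\sigma|-1}\leq\frac12\,2^{-|\sigma|/n}$, it also follows from \eqref{eq:weight} that $S_{n+1}\leq S_n/2$. So $\sum_nS_n\leq1$. By the Kraft--Chaitin theorem there is a constant $k$ such that $K(\sigma)\leq|\sigma|/n+k$ whenever $\sigma$ is the last base of a history of length $n\geq1$. This applies to $\sigma_n$, so $K(\sigma_n)/|\sigma_n|\to0$.
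\end{proof}

By Lemmas \ref{le:met}, \ref{le:decode} and \ref{le:dim}, $X$ is a homeomorphism random real of effective dimension $0$ in the degree of $A$. This proves the first statement of Theorem \ref{th:constr}.

\section{The characterizations and their limits}

\subsection{Proofs of Theorems \ref{th:main}, \ref{th:dom}, \ref{th:constr} and \ref{th:stoch}}
Consider the following properties of a degree $\mathbf{a}$.
\begin{enumerate}
\item It is generalized high.
\item It contains a homeomorphism random real of effective dimension $0$.
\item It contains a homeomorphism random real which is not \ml\ random.
\item It contains a permutation random real which is not \ml\ random.
\item It contains a partial computably random real which is not \ml\ random.
\item It contains a Mises--Wald--Church stochastic real of effective dimension less than $1$.
\item It contains a self-dominant function.
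\end{enumerate}
Section \ref{se:constr} shows that (1) implies (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) and (2)$\Rightarrow$(6) are immediate. By Lemmas \ref{le:pcrsd} and \ref{le:stochsd}, each of (5) and (6) implies (7). By Lemma \ref{le:sdgh}, (7) implies (1). So all seven properties are equivalent. Since \ml\ random reals are homeomorphism random, the four theorems follow.\qed

\subsection{Proof of Corollary \ref{co:cons}}
(a) Every degree above $\mathbf{0}'$ is generalized high, and a degree below $\mathbf{0}'$ is generalized high if and only if it is high. Now compare \eqref{eq:nst} with Theorem \ref{th:constr}.

(b) Jockusch and Posner \cite{JP} showed that every minimal degree $\mathbf{m}$ satisfies $\mathbf{m}''=(\mathbf{m}\vee\mathbf{0}')'$. So $\mathbf{m}$ is not generalized high. Nor does it contain a \ml\ random real, since the even and odd bits of such a real are Turing incomparable. Now apply Theorem \ref{th:main}.

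(c) The degree $\mathbf{0}'$ contains a permutation random real. By Cooper \cite{Cooper} there is a minimal degree $\mathbf{m}$ with $\mathbf{m}'=\mathbf{0}''$. Every noncomputable real below $\mathbf{m}$ has degree $\mathbf{m}$, so by (b) it is not partial computably random.\qed

\subsection{Injective strategies}
A real $X$ is \emph{injective random} if $X\circ h$ is partial computably random for every computable injection $h:\omega\to\omega$. The following variant of an argument from \cite{BHKM} shows that permutations cannot be replaced by injections in Theorem \ref{th:constr}.

\begin{prop}[Injective randomness in the c.e.\ degrees]
Every injective random real computes a diagonally noncomputable function. Hence the incomplete high c.e.\ degrees contain permutation random reals but no injective random reals.
\end{prop}
\begin{proof}
Let $X$ be injective random. Split $\omega$ into consecutive intervals $L_n$ of length $2n+1$, and let $f(n)$ be the number whose binary digits are the bits of $X$ in $L_n$. Let $\phi_n$ be the $n$th partial computable function. Let $h$ scan the intervals $L_n$ for which $\phi_n(n)$ halts, in the order in which these computations halt. A computable martingale on $X\circ h$ sets aside $2^{-n}$ for the interval $L_n$, and uses it to bet, doubling each time, that the bits in $L_n$ spell $\phi_n(n)$ modulo $2^{2n+1}$. If $f(n)=\phi_n(n)$ then this stake grows to $2^{n+1}$. So $f(n)=\phi_n(n)$ for only finitely many $n$, and a finite variant of $f$ is diagonally noncomputable. By Arslanov's criterion, no incomplete c.e.\ degree computes such a function.
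\end{proof}

\subsection{Integer-valued strategies}
A real is \emph{partial integer-valued random} if no partial computable martingale with integer values succeeds on it. It is shown in \cite{BDM} that some $\Delta^0_2$ real is random for total integer-valued strategies but computes no partial integer-valued random real. Away from $\mathbf{0}'$ the gap is wider.

\begin{prop}[Integer wagers in the high degrees]
There is a computably random real which computes no partial integer-valued random real. No such real has degree comparable with $\mathbf{0}'$.
\end{prop}
\begin{proof}
The second statement follows from Corollary \ref{co:cons}(a). For the first, Kjos-Hanssen and Nies \cite{KN} constructed a high jump traceable set $A$. Such a set is c.e.\ traceable (see \cite{Nies}): for every $f\leq_T A$ there are uniformly c.e.\ sets $T_n$ with $f(n)\in T_n$ and $|T_n|\leq n+1$. By \eqref{eq:nst} the degree of $A$ contains a computably random real.

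Let $X\leq_T A$. Split $\omega$ into consecutive intervals $L_n$ of length $2n+2$, and let $(T_n)$ trace the function which maps $n$ to the bits of $X$ in $L_n$. Our gambler starts with capital $1$. At each position in $L_n$ she waits for the first string of length $2n+2$ in $T_n$ which agrees with the bits of $L_n$ that she has seen. If her capital is positive, she bets $1$ on the next bit of that string. This strategy is defined along $X$. Each loss rules out an incorrect member of $T_n$, so she loses at most $n$ times in $L_n$. By induction she enters $L_n$ with capital at least $2n+1$, never runs out of money there, and gains at least $2$. So she succeeds on $X$.
\end{proof}

\end{document}
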